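# A pigeonhole proof of August's theorem on derived equivalence classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** August determined the derived equivalence class of the stable endomorphism algebra of a rigid object in a 2-periodic 2-Calabi–Yau category with finitely many maximal rigid objects. We give a short proof which, beyond textbook facts, uses only Rickard's Morita theorem. Given a tilting complex, we repeatedly mutate at a summand of its leftmost term. No rigid object can be visited twice before the complex gets shorter, so the process stops. The proof works over any field, needs only that one mutation class be finite, and bounds the number of mutations.

## 1. Introduction

Let $k$ be a field. All categories and functors are $k$-linear. Throughout, $\mathcal E$ is a Frobenius category whose stable category $\mathcal C$ is Hom-finite, Krull–Schmidt and 2-Calabi–Yau, with $\Sigma^2\cong\mathrm{id}$.

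An object $M\in\mathcal C$ is *rigid* if $\mathcal C(M,\Sigma M)=0$. It is *maximal rigid* if, in addition, $M\oplus Z$ is rigid only for $Z\in\operatorname{add}M$. Fix a rigid object $M$ and put $\Lambda=\operatorname{End}_{\mathcal C}(M)$. Up to Morita equivalence we may assume that $M$ is basic. Let $\operatorname{mut}(M)$ be the set of isomorphism classes of objects obtained from $M$ by iterated left and right mutation (see §2).

**Theorem A** (August [Au, Theorem 1.1 and §3]). *Suppose that $\mathcal C$ has at least one, but only finitely many, basic maximal rigid objects. Then:*

1. *Every basic tilting complex over $\Lambda$ is obtained from $\Lambda$ by iterated mutation.*
2. *The basic algebras derived equivalent to $\Lambda$ are precisely the algebras $\operatorname{End}_{\mathcal C}(N)$ with $N\in\operatorname{mut}(M)$. There are only finitely many of them.*

We deduce this from a sharper statement.

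**Theorem B.** *Suppose only that $r=|\operatorname{mut}(M)|$ is finite. Then (1) and (2) hold. Moreover, a basic tilting complex concentrated in degrees $-\ell,\dots,0$ is obtained from $\Lambda$ by at most $\ell(r-1)$ left mutations.*

### Previous work

The only proof of the full Theorem A that I know is August's. It builds on the silting theory of [AI] and combines five results:

- Dugas's derived equivalence theorem [Du, Theorem 4.1];
- an adaptation of the Adachi–Iyama–Reiten bijection between rigid objects and two-term presilting complexes [AIR, Theorem 4.7];
- Bongartz completion, transported through that bijection using [ZZ];
- the Aihara–Mizuno criterion for silting-discreteness [AM, Theorem 2.4];
- Aihara's connectedness theorem [Ai, Theorem 3.5].

Kortegaard [Ko] later constructed derived equivalences between endomorphism algebras of maximal rigid objects in greater generality. This concerns one of the two inclusions in (2). Yang's results [Ya] could now be quoted in place of the first two items above.

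### What is new

The new contributions are the proof, and the weaker hypothesis and explicit bound of Theorem B.

August's argument counts all two-term silting complexes, deduces that all silting intervals are finite, and then deduces connectedness. We follow one explicit sequence of mutations and apply the pigeonhole principle in $\operatorname{mut}(M)$. Every complex we meet is a mutation of $\Lambda$ by construction. We therefore need no classification of two-term complexes, no silting-discreteness and no separate connectedness theorem. None of the five results above is invoked. The required case of Dugas's theorem comes from the same lemma that drives the pigeonhole argument, and silting-discreteness becomes a corollary.

Several ingredients are borrowed, although all are proved here.

- Lemmas 1–3 are the standard facts that make mutation well defined; compare [AI], [Au], [BIRS, Proposition I.1.7] and [ZZ, Lemma 2.4].
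- The statement of Lemma 4 is contained in [Ya, Theorem 1.1]; see also [BY, Ch, FGPPP]. Our short proof shares its lifting steps with [Du, §3] and [Ya, Lemma 3.1].
- Observation (M) below is a form of [AI, Lemma 2.25].
- The idea of shortening $T$ while staying above both $T$ and $P[1]$ comes from [AM, §2].

## 2. Preliminaries

The hypotheses on $\mathcal C$ are self-dual. Writing $D$ for the $k$-dual, they give natural isomorphisms
$$\mathcal C(X,Y)\cong D\mathcal C(Y,X),\qquad \mathcal C(X,\Sigma Y)\cong D\mathcal C(Y,\Sigma X).\tag{2.1}$$

### Complexes

Put $\mathcal K=K^b(\operatorname{proj}\Lambda)=K^b(\operatorname{add}M)$. For $X,Y\in\mathcal K$, write $X\ge Y$ if $\mathcal K(X,Y[j])=0$ for all $j>0$. This is only notation; we do not use transitivity.

An object $P\in\mathcal K$ is *tilting* if it generates $\mathcal K$ as a thick subcategory and $\mathcal K(P,P[j])=0$ for $j\ne0$. Applying (2.1) termwise to Hom complexes gives $\mathcal K(X,Y)\cong D\mathcal K(Y,X)$. So the vanishing condition is equivalent to $P\ge P$.

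**Rickard's theorem** [Ri]. *An algebra is derived equivalent to $\Lambda$ if and only if it is isomorphic to $\operatorname{End}_{\mathcal K}(P)$ for a tilting complex $P$. For each tilting complex $P$ there is a triangle equivalence $\mathcal K\simeq K^b(\operatorname{add}P)$ sending each object of $\operatorname{add}P$ to the corresponding complex in degree $0$.*

Thus, given $P$, we can represent each $X\in\mathcal K$ by a complex $X_P$ over $\operatorname{add}P$. After removing contractible summands, we may assume that its differentials are radical maps. We use one observation about these complexes.

> **(M)** Suppose that $X_P$ lies in degrees $\ge a$ and $Y_P$ lies in degrees $\le b$. If $X_P^a$ and $Y_P^b$ have a common nonzero summand, then $\mathcal K(X,Y[b-a])\neq0$.

Indeed, every map $X_P^a\to Y_P^b$ is a chain map $X_P\to Y_P[b-a]$, and the null-homotopic ones are radical. Taking one of the two objects to be $P$ gives
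$$P\ge X\iff X_P\text{ lies in degrees}\le0,\qquad X\ge P[\ell]\iff X_P\text{ lies in degrees}\ge-\ell.\tag{2.2}$$

### Mutation

Let $P=P_1\oplus\dots\oplus P_n$ be a basic object of $\mathcal C$ or $\mathcal K$, with each $P_j$ indecomposable. Write $P=U\oplus X$ with $X=P_i$, and take a triangle
$$X\xrightarrow{f}V\xrightarrow{g}X'\xrightarrow{h}X[1]\tag{2.3}$$
in which $f$ is a minimal left $\operatorname{add}U$-approximation. In $\mathcal C$, the shift $[1]$ means $\Sigma$. The *left mutation* of $P$ is $\mu_iP=U\oplus X'$, with $X'$ in position $i$. Right mutation is defined dually.

**Lemma 1.** *If $\operatorname{Hom}(P,P[1])=0$, then $X'$ is indecomposable, $\mu_iP$ is basic, and its right mutation at $X'$ is $P$.*

*Proof.* Since $\operatorname{Hom}(U,X[1])=0$, the map $g$ is a right $\operatorname{add}U$-approximation. Since $X\notin\operatorname{add}U$, the map $f$ is radical. Hence $g$ is right minimal and $h\ne0$. The latter forces $X'\notin\operatorname{add}U$.

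A decomposition $X'=X_1\oplus X_2$ splits the minimal approximation $g$, and hence the triangle, into a direct sum. As $X$ is indecomposable, one of the two triangles has the form $0\to V_1\xrightarrow{\sim}X_1\to0$. Minimality of $f$ gives $X_1=0$. ∎

**Lemma 2.** *Let $U$ and $X$ be any two rigid objects of $\mathcal C$, and let (2.3) be a triangle in which $f$ is a left $\operatorname{add}U$-approximation. Then $U\oplus X'$ is rigid.*

*Proof.* The approximation property and rigidity of $U$ give $\mathcal C(X',\Sigma U)=0$. By (2.1), also $\mathcal C(U,\Sigma X')=0$. So any $u:X'\to\Sigma X'$ satisfies $ug=0$, and $u=(\Sigma v)h$ for some $v:X\to X'$. As $X$ is rigid, $hv=0$, so $v$ factors through $V$. Thus $u$ factors through $\Sigma V$ and is zero. ∎

By these two lemmas and their duals, left and right mutation are mutually inverse operations on basic rigid objects.

**Lemma 3.** *Let $P\in\mathcal K$ be basic tilting. Then $\mu_iP\ge Y$ if and only if $P\ge Y$ and every map $P_i\to Y$ factors through $\operatorname{add}U$. Consequently $\mu_iP$ is tilting, and*
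$$\{Y:\mu_iP\ge Y\}\subsetneq\{Y:P\ge Y\}.\tag{2.4}$$

*Proof.* Both conditions imply $U\ge Y$, so assume this. The long exact sequence of (2.3) gives
$$\mathcal K(X',Y[j+1])\cong\mathcal K(X,Y[j])\quad(j>0),\qquad \mathcal K(X',Y[1])\cong\operatorname{coker}\mathcal K(f,Y).$$
This proves the equivalence.

The criterion holds for $Y=U$. It also holds for $Y=X'$: the triangle gives $P\ge X'$, and every map $X\to X'$ factors through $g$ because $\mathcal K(X,X[1])=0$. Hence $\mu_iP\ge\mu_iP$. By (2.3), $\mu_iP$ generates $\mathcal K$, so it is tilting. The criterion fails for $Y=X$, so the inclusion (2.4) is strict. ∎

## 3. The cone functor

Call an object of $K^b(\operatorname{add}N)$ *two-term* if it is isomorphic to a complex in degrees $-1$ and $0$.

**Lemma 4.** *Let $N\in\mathcal C$ be rigid. There is a fully faithful functor $\Phi$ from the two-term objects of $K^b(\operatorname{add}N)$ to $\mathcal C$ such that:*

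- *$\Phi B\cong B$ for $B\in\operatorname{add}N$;*
- *if $X\to Y\to Z\to X[1]$ is a triangle with $X,Y,Z$ two-term, then its image $\Phi X\to\Phi Y\to\Phi Z$ extends to a triangle in $\mathcal C$.*

*Proof.* Let $\mathcal I$ be the category of conflations
$$A\overset{d}{\rightarrowtail}B\overset{p}{\twoheadrightarrow}W$$
in $\mathcal E$ such that $A$ and $B$, viewed in $\mathcal C$, lie in $\operatorname{add}N$. A morphism is a compatible triple $(a,b,c)$, and we mark the data of its target by primes. Define
$$F:\mathcal I\to K^b(\operatorname{add}N),\qquad G:\mathcal I\to\mathcal C$$
by sending a conflation to the two-term complex $A\to B$ and to $W$, respectively. Every map in $\mathcal E$ becomes an inflation after adding an injective to its target. So the essential image of $F$ consists of all two-term objects.

We show that $F$ and $G$ are full and kill the same morphisms. Then $G\cong\Phi F$ for a fully faithful $\Phi$, and the conflation $0\rightarrowtail B\twoheadrightarrow B$ gives $\Phi B\cong B$.

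Call a map in $\mathcal E$ *null* if it factors through a projective-injective object. A null map out of $A$ extends along $d$ to a null map out of $B$.

*$F$ is full.* Represent a chain map by maps $a,b$ in $\mathcal E$. Then $bd-d'a$ is null, so it equals $sd$ with $s$ null. The pair $(a,b-s)$ defines a morphism of conflations inducing the given chain map.

*$G$ is full.* Given $c:W\to W'$ in $\mathcal E$, the map $cp$ lifts along $p'$, because $\operatorname{Ext}^1_{\mathcal E}(B,A')=\mathcal C(B,\Sigma A')=0$. The lift restricts to a map $A\to A'$.

*If $G(a,b,c)=0$, then $F(a,b,c)=0$.* The null map $c$ lifts as $c=p'e$ with $e$ null. Then $p'(b-ep)=0$, so $b-ep=d'h$ for some $h:B\to A'$. Now $d'a=bd=d'hd$, so $a=hd$. Thus $h$ is a null-homotopy over $\mathcal C$.

*If $F(a,b,c)=0$, then $G(a,b,c)=0$.* Subtracting a morphism of the form $(hd,d'h,0)$, we may assume that $a$ and $b$ are null. Then $a=h_1d$ with $h_1$ null. Subtracting once more, we may assume that $a=0$ and $b$ is null. Now $bd=0$, so $b=ep$ and $c=p'e$ for some $e:W\to B'$. In $\mathcal C$ we have $ep=0$, so $e$ factors through $W\to\Sigma A$. But $\Sigma^2\cong\mathrm{id}$ gives $\mathcal C(\Sigma A,B')\cong\mathcal C(A,\Sigma B')=0$. Hence $e$ and $c$ vanish in $\mathcal C$.

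*Triangles.* Represent $X$ and $Z$ by inflations $d:A\rightarrowtail B$ and $d':A'\rightarrowtail B'$. The connecting map $Z\to X[1]$ is given by a map $A'\to B$. So $X\to Y\to Z$ is isomorphic to the image of a degreewise split sequence of two-term complexes over $\mathcal E$,
$$d\longrightarrow\begin{pmatrix}d&t\\0&d'\end{pmatrix}\longrightarrow d',\qquad t:A'\to B.$$
By the five lemma and the $3\times3$ lemma for exact categories [Bü, §3], the middle term is an inflation and the three cokernels form a conflation. This conflation gives the required triangle. ∎

Say that a basic tilting complex $P\in\mathcal K$ *matches* a basic rigid object $N\in\mathcal C$ if there is an equivalence $\operatorname{add}P\simeq\operatorname{add}N$ with $P_j\mapsto N_j$ for all $j$. Then $\operatorname{End}_{\mathcal K}(P)\cong\operatorname{End}_{\mathcal C}(N)$. For example, $\Lambda$ matches $M$.

If $P$ matches $N$, then Rickard's theorem, (2.2) and Lemma 4 give a fully faithful functor
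$$\Phi_P:\{X\in\mathcal K: P\ge X\ge P[1]\}\longrightarrow\mathcal C,\qquad P_j\mapsto N_j.$$
Its domain is closed under sums and summands. Being fully faithful, it preserves minimal approximations. By Lemma 4 it therefore preserves the triangles defining mutation. So for basic tilting $Q$ we have, summand by summand,
$$\Phi_P(\mu_iQ)\cong\mu_i(\Phi_PQ)\quad\text{whenever $Q$ and $\mu_iQ$ lie in the domain of $\Phi_P$.}\tag{3.1}$$
By (2.3), this always applies to $Q=P$. Hence:
$$\text{if $P$ matches $N$, then $\mu_iP$ matches $\mu_iN$.}\tag{3.2}$$

## 4. The pigeonhole argument

In this section, assume that $r=|\operatorname{mut}(M)|$ is finite.

**Proposition 5.** *Let $P$ match a member of $\operatorname{mut}(M)$. Let $T\in\mathcal K$ satisfy $T\ge T$ and $P\ge T\ge P[\ell]$, where $\ell\ge1$. Then at most $r-1$ left mutations turn $P$ into a tilting complex $Q$ with*
$$Q\ge T\ge Q[\ell-1].$$
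*Moreover, $Q$ lies in the domain of $\Phi_P$, and $\Phi_PQ\in\operatorname{mut}(M)$.*

*Proof.* Put $Y=T\oplus P[1]$. By hypothesis, $P\ge Y$ and
$$\mathcal K(T,Y[m])=0\quad\text{for all }m\ge\ell.\tag{4.1}$$
We start from $Q=P$ and mutate, maintaining $Q\ge Y$.

If $T\ge Q[\ell-1]$, stop. Otherwise, by (2.2), the leftmost nonzero term of $T_Q$ lies in some degree $-m\le-\ell$. Choose an indecomposable summand $Q_i$ of that term. The complex $Y_Q$ lies in degrees $\le0$, so every map $Q_i\to Y$ factors through $Y_Q^0$. By (M) and (4.1), $Q_i$ is not a summand of $Y_Q^0$. Hence $\mu_iQ\ge Y$ by Lemma 3. Replace $Q$ by $\mu_iQ$ and repeat.

By (2.4), the complexes $Q$ visited are pairwise non-isomorphic. Each satisfies $P\ge Q$, by (2.4) and $Q\ge Q$. Each also satisfies $Q\ge P[1]$, since $Q\ge Y$. So they all lie in the domain of $\Phi_P$. By (3.1) and full faithfulness, their images are pairwise distinct members of $\operatorname{mut}(M)$. The process therefore stops after at most $r-1$ steps. ∎

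**Proof of Theorem B.** Let $T$ be a basic tilting complex in degrees $-\ell,\dots,0$. Apply Proposition 5 a total of $\ell$ times, starting from $\Lambda$. By (3.2), each output again matches a member of $\operatorname{mut}(M)$. After at most $\ell(r-1)$ left mutations we reach $Q$ with $Q\ge T\ge Q$. By (2.2), $T\in\operatorname{add}Q$.

Since $T$ generates $\mathcal K$, every $Q_i$ occurs in $T$. Otherwise, over $\operatorname{End}_{\mathcal K}(Q)$, there would be no nonzero map from $T$ to any shift of the simple top of $Q_i$. Thus $T\cong Q$. This proves the bound, and shows that $\operatorname{End}_{\mathcal K}(T)\cong\operatorname{End}_{\mathcal C}(N)$ for some $N\in\operatorname{mut}(M)$.

Now let $T$ be any basic tilting complex, and choose $s\ge0$ such that $T[s]$ lies in degrees $\le0$. Both $T[s]$ and $\Lambda[s]$ are iterated left mutations of $\Lambda$. Hence both $T$ and $\Lambda$ are iterated left mutations of $\Lambda[-s]$. With Lemma 1, this gives (1).

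Shifting does not change endomorphism algebras. So, by Rickard's theorem, every basic algebra derived equivalent to $\Lambda$ is one of the finitely many algebras $\operatorname{End}_{\mathcal C}(N)$ with $N\in\operatorname{mut}(M)$.

Conversely, let $N$ be any basic rigid object. Applying (3.2) with $N$ in place of $M$ shows that $\operatorname{End}_{\mathcal C}(\mu_iN)$ is the endomorphism algebra of a tilting complex over $\operatorname{End}_{\mathcal C}(N)$. These two algebras are therefore derived equivalent. Since right mutation is inverse to left mutation, every member of $\operatorname{mut}(M)$ has endomorphism algebra derived equivalent to $\Lambda$. This proves (2). ∎

## 5. Proof of Theorem A

It remains to check that $\operatorname{mut}(M)$ is finite under August's hypothesis. We show that every rigid object $U$ is a summand of a maximal rigid object. It follows that there are only finitely many basic rigid objects, so Theorem B applies.

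Fix a maximal rigid object $R$. For any rigid $Z$, apply Lemma 2 to a left $\operatorname{add}R$-approximation $\Sigma^{-1}Z\to R_1$. Its cone $R_0$ lies in $\operatorname{add}R$ by maximality. This gives a triangle
$$R_1\to R_0\xrightarrow{p}Z\xrightarrow{q}\Sigma R_1,\qquad R_0,R_1\in\operatorname{add}R.\tag{5.1}$$

Now complete a left $\operatorname{add}U$-approximation of $R$ to a triangle $R\to V\to R'\to\Sigma R$. By Lemma 2, $N=U\oplus R'$ is rigid. We claim that it is maximal rigid.

Suppose that $N\oplus Z$ is rigid. Then every map $R\to Z$ factors through $V$, and every map $Z\to\Sigma R$ factors through $R'$. So the maps $p$ and $q$ in (5.1) both factor through $\operatorname{add}N$. Complete a right $\operatorname{add}N$-approximation of $Z$ to a triangle
$$N_0\to Z\xrightarrow{c}W\to\Sigma N_0.$$
As $N$ is rigid, $\mathcal C(N,W)=0$. Hence $cp=0$, so $c$ factors through $q$, and therefore through $\operatorname{add}N$. Thus $c=0$, and $Z$ is a summand of $N_0$. ∎

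## 6. Two consequences

The same argument recovers two further results of [Au].

**Corollary 6.** *Suppose that $r=|\operatorname{mut}(M)|$ is finite. For every basic tilting complex $P$ and every $\ell\ge0$, there are at most $r^\ell$ basic tilting complexes $T$ with $P\ge T\ge P[\ell]$, up to isomorphism. In particular, $\Lambda$ is silting-discrete.*

*Proof.* By the proof of Theorem B, $P$ matches a member of $\operatorname{mut}(M)$, and $T\cong P$ if $\ell=0$. For $\ell\ge1$, the output $Q$ of Proposition 5 is determined by $\Phi_PQ$, so there are at most $r$ possibilities for it. Now induct on $\ell$. Silting and tilting complexes coincide by the duality in §2. ∎

**Corollary 7.** *If $M$ is maximal rigid and $\operatorname{mut}(M)$ is finite, then $\operatorname{mut}(M)$ is the set of all basic maximal rigid objects. Their endomorphism algebras are therefore exactly the basic algebras derived equivalent to $\Lambda$.*

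*Proof.* Let $Z$ be basic rigid. By (5.1) with $R=M$, we have $Z\cong\Phi_\Lambda T$ for a two-term complex $T$. In any triangle $T\to E\to T\to T[1]$, the object $E$ is two-term. The image triangle in $\mathcal C$ splits because $Z$ is rigid, so the original triangle splits by full faithfulness. Thus $\mathcal K(T,T[1])=0$, and $T\ge T$.

Proposition 5 with $\ell=1$ now shows that $Z$ is a summand of a member of $\operatorname{mut}(M)$. All members of $\operatorname{mut}(M)$ have the same number of indecomposable summands. Hence they are precisely the basic maximal rigid objects. ∎
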